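\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WEP}{\mathsf{wEP}}
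\newcommand{\NCWEP}{\mathsf{ncwEP}}
\newcommand{\cstar}{$\mathrm{C^*}$}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{The weak Extension Principle without Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the weak Extension Principle, for \v{C}ech--Stone remainders and for corona \cstar-algebras, from the Open Colouring Axiom alone. We also show in $\ZFC$ that second countability cannot be weakened to $\sigma$-compactness.
\end{abstract}
\maketitle

\section{Introduction}

We study continuous maps between the remainders $X^*=\beta X\setminus X$ of locally compact noncompact Hausdorff spaces.

Every proper continuous map into $Y$, defined on $X$ minus a relatively compact open set, induces a map $X^*\to Y^*$. Not all maps can be obtained by extension: Dow (\cite{Dow}) found in $\ZFC$ an embedding $\bbN^*\to\bbN^*$ which does not extend to $\beta\bbN$. Its range is nowhere dense, and the weak Extension Principle says that maps with nowhere dense range are the only obstruction. The principle is due to Farah (\cite[\S4]{Fa:AQ}), and we use the general formulation of Vignati and Yilmaz (\cite{VY}).

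\begin{definition}
For locally compact noncompact spaces $X$ and $Y$, $\WEP(X,Y)$ is the following statement. Whenever $d,\ell\geq1$ and $F\colon(X^*)^d\to(Y^*)^\ell$ is continuous, one can find a clopen partition $(X^*)^d=U_0\sqcup U_1$, a relatively compact open $V\subseteq X$, and a continuous $G\colon(\beta(X\setminus V))^d\to(\beta Y)^\ell$ such that $F[U_0]$ is nowhere dense and $G$ agrees with $F$ on $U_1$.

We write $\WEP$ for the assertion that this holds for all second countable $X$ and $Y$.
\end{definition}

Some hypothesis beyond $\ZFC$ is needed, since a nontrivial autohomeomorphism of $\bbN^*$ refutes $\WEP$. Such maps exist under the Continuum Hypothesis (\cite{Ru}), and their existence is compatible with Martin's Axiom $\MA$ (\cite{Ve}). From $\MA$ together with Todor\v{c}evi\'c's Open Colouring Axiom $\OCA$, the principle was proved for countable spaces in \cite{Fa:AQ} and in general in \cite{VY}, following work on homeomorphisms in \cite{FM} and \cite{Vi}.

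De Bondt, Farah and Vignati (\cite[Theorem 1]{DFV}) removed $\MA$ from the lifting theorem for $\cP(\bbN)/\mathrm{Fin}$. Farah (\cite{Fa:Biba}) extended this to countably generated ideals, which suffices for the topological applications in \cite[\S4]{Fa:AQ}. For general second countable spaces the results known to us all use both axioms, even for homeomorphisms (see \cite[Theorem 4.7]{Fa:GN}). We show that $\OCA$ is enough.

\begin{theorem}\label{thm:main}
$\OCA$ implies $\WEP$. Moreover, when $d=\ell=1$ one can arrange that $U_1=X_1^*$ for a clopen subset $X_1$ of $X\setminus V$, and that $F\restriction U_1$ is induced by a proper continuous map $X_1\to Y$.
\end{theorem}

The hypothesis is strictly weaker than that of \cite{VY}, as $\OCA$ is consistent with $\mathfrak t=\aleph_1$, and so with the failure of $\MA$ (\cite{Fa:towers}).

Our method does not depend on commutativity. In \cite{VYnc}, Vignati and Yilmaz formulated a noncommutative weak Extension Principle $\NCWEP$ for $^*$-homomorphisms between coronas of separable \cstar-algebras (see Definition~\ref{def:nc}), and derived it from $\OCA$ and $\MA$.

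\begin{theorem}\label{thm:nc}
$\OCA$ implies $\NCWEP$.
\end{theorem}

It follows that under $\OCA$ all homeomorphisms between remainders of second countable spaces are trivial (Corollary~\ref{cor:homeo}), and all isomorphisms between coronas of separable \cstar-algebras are Borel (Corollary~\ref{cor:iso}). Both conclusions were obtained in \cite{Vi} with the help of $\MA$. The second is the rigidity conjectured under forcing axioms by Coskey and Farah (\cite{CF}); for the Calkin algebra $\OCA$ was known to suffice (\cite{Fa:All}).

The other hypothesis of Theorem~\ref{thm:main}, second countability, is needed for each of the two spaces, whatever axioms are assumed.

\begin{theorem}\label{thm:examples}
In $\ZFC$, there are $\sigma$-compact locally compact spaces $X$ and $Y$ such that $\WEP(X,\bbN)$ and $\WEP(\bbN,Y)$ both fail, already for $d=\ell=1$.
\end{theorem}

As in \cite{VY}, we reduce to $d=\ell=1$ and pass to \cstar-algebras. The lifting theorems of \cite{MV} and \cite{Vi} use $\MA$, so we replace them with a new one, Theorem~\ref{thm:lift}. It produces a single map $g\colon A\to B$ which lifts a given $^*$-homomorphism between coronas, term by term, on all sufficiently sparse sums. Since only sparse sums are involved, the local liftings form a coherent family of partial functions on a countable set, and $\OCA$ uniformises such families. Both principles are then read off from $g$ in $\ZFC$. The local step adapts arguments from \cite{Ve} and \cite[\S3]{Fa:AQ}, and the uniformisation builds on \cite{Mo}, \cite{DFV} and \cite{Fa:Biba}.

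We refer to \cite{Bl} for \cstar-algebras and to \cite{Ke} for descriptive set theory.

\section{Proof of the main result}

Recall that $\OCA$ (\cite{To}) is the following statement. If $\cX$ is separable and metrisable and $K_0\subseteq[\cX]^2$ is open, then either some uncountable subset of $\cX$ has all its pairs in $K_0$, or $\cX$ is a countable union of sets with no pair in $K_0$. We call these sets \emph{homogeneous} and \emph{independent}, respectively.

\subsection{Reduction to one coordinate}
We need \cite[Theorem 3]{Fa:Dim}, in the form given in \cite[\S2]{VY}.

\begin{theorem}[Farah]\label{thm:products}
If $K$ is compact, $Y$ is locally compact, noncompact and second countable, and $F\colon K^d\to Y^*$ is continuous, then $K^d$ is a finite union of clopen rectangles on each of which $F$ depends on at most one coordinate.
\end{theorem}

The next reduction is from \cite{VY}. We include the short proof.

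\begin{prp}\label{prop:dimension}
For second countable $X$ and $Y$, $\WEP(X,Y)$ follows from its case $d=\ell=1$.
\end{prp}
\begin{proof}
Given $F\colon(X^*)^d\to(Y^*)^\ell$, Theorem~\ref{thm:products} provides a finite clopen partition $\mathcal C$ of $X^*$ such that on each product $C_1\times\dots\times C_d$ of members of $\mathcal C$, each coordinate of $F$ has the form $x\mapsto H(x_j)$ for some $j$ and some continuous $H\colon C_j\to Y^*$. Extend each of these finitely many maps $H$ to $X^*$ by a constant, and apply the hypothesis. After refining $\mathcal C$, each $H$ either has nowhere dense range or extends to $\beta(X\setminus V)$. Take one $V$ for all of them, so large that $\mathcal C$ is the trace of a clopen partition of $\beta(X\setminus V)$.

Let $U_1$ be the union of the products on which all $\ell$ coordinates are extendable. Use the extensions to define $G$ on the corresponding clopen pieces of $(\beta(X\setminus V))^d$, and let $G$ be constant elsewhere. The $F$-image of any other product has a nowhere dense projection, so it is nowhere dense.
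\end{proof}

\subsection{Null sequences and their lifts}
Fix separable nonunital \cstar-algebras $A$ and $B$, with multiplier algebras $\cM(A),\cM(B)$ and coronas $\cQ(A),\cQ(B)$. Both quotient maps are denoted $\pi$. Fix a $^*$-homomorphism $\Phi\colon\cQ(A)\to\cQ(B)$ and let $\phi=\Phi\circ\pi$. For $m\in\cM(A)$ choose $\tilde m\in\cM(B)$ with $\pi(\tilde m)=\phi(m)$ and $\norm{\tilde m}\leq\norm m$.

Let $(e_n)\subseteq A$ and $(f_n)\subseteq B$ be approximate identities of positive contractions with $e_0=f_0=0$, $e_{n+1}e_n=e_n$ and $f_{n+1}f_n=f_n$. Bounded subsets of multiplier algebras carry the strict topology, which on those of $\cM(A)$ is given by the norm $|a|=\sum_n2^{-n}(\norm{e_na}+\norm{ae_n})$. In this topology closed balls are Polish, multiplication is jointly continuous on bounded sets, and the norm is lower semicontinuous. The function $b\mapsto\norm{\pi(b)}=\lim_n\norm{(1-f_n)b}$ is Borel.

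A sequence $(a_i)$ in $A$ or in $B$ is \emph{null} if it is bounded and tends strictly to $0$. We write $a_S$ for the strict sum $\sum_{i\in S}a_i$. A property holds \emph{for sparse $L$} if every infinite set of indices has an infinite subset all of whose infinite subsets $L$ have the property. This quantifier commutes with finite conjunctions. By diagonalisation, it also commutes with countable conjunctions of properties that are invariant under finite changes of $L$.

\begin{lemma}\label{lem:sparse}
If $(a_i)$ and $(a_i')$ are null, the following hold for sparse $L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $S\mapsto a_S$ is well defined and strictly continuous on $\cP(L)$, and $\norm{a_S}\leq1+\sup_i\norm{a_i}$.
\item $\norm{\pi(a_L)}=\limsup_{i\in L}\norm{a_i}$.
\item $\pi(a_L)\pi(a_L')=\pi(\sum_{i\in L}a_ia_i')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any infinite set has an infinite subset along which we can choose disjoint intervals $[p_i,q_i]$ so that $w_i=e_{q_i}-e_{p_i}$ satisfies $\sum_i\norm{a_i-w_ia_iw_i}<1$, and likewise for $(a_i')$. The $w_i$ are pairwise orthogonal and each $e_n$ annihilates all but finitely many of them. So the assertions hold for $(w_ia_iw_i)$ and $(w_ia_i'w_i)$, and they pass to the summable perturbations $(a_i)$ and $(a_i')$.
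\end{proof}

\begin{definition}
Let $(a_i)$ be null in $A$ and let $\eps\geq0$. An \emph{$\eps$-lift} of $(a_i)$ is a null sequence $(b_i)$ in $B$ such that $\norm{\phi(a_L)-\pi(b_L)}\leq\eps$ for sparse $L$. A \emph{lift} is a $0$-lift.
\end{definition}

Being an $\eps$-lift passes to subsequences. Conversely, $(b_i)$ is an $\eps$-lift as soon as every infinite set of indices has an infinite subset on which it is one. A sequence which is an $\eps$-lift for all $\eps>0$ is a lift. If $(b_i)$ is an $\eps$-lift of $(a_i)$ and $(b_i')$ is an $\eps'$-lift of $(a_i')$, then Lemma~\ref{lem:sparse}(ii) gives
\begin{equation}\label{eq:unique}
\limsup\norm{b_i-b_i'}\leq\limsup\norm{a_i-a_i'}+\eps+\eps'.
\end{equation}
Similarly, a null sequence asymptotically within $\eta$ of an $\eps$-lift is an $(\eps+\eta)$-lift, and perturbations that tend to $0$ in norm are harmless on either side.

The following is our lifting theorem. Its proof occupies the next two subsections.

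\begin{theorem}\label{thm:lift}
Assume $\OCA$. There is a norm-Borel map $g\colon A\to B$, with $g(0)=0$, such that $(g(a_i))$ is a lift of $(a_i)$ for every null sequence $(a_i)$ in $A$.
\end{theorem}

\subsection{Lifting along a branch}
Let $I=\{(t,i)\mid t\in2^{<\bbN},\ i\leq|t|\}$. For $z\in2^\bbN$ put
\[
I(z,i)=\{(z\restriction k,i)\mid k\geq i\}\quad\text{and}\quad I(z)=\bigcup_iI(z,i).
\]

\begin{prp}\label{prop:branch}
Assume $\OCA$. For $\nu\in I$, let $a_\nu,u_\nu\in A$ be contractions with $u_\nu a_\nu=a_\nu u_\nu=a_\nu$. Suppose that the $u_\nu$ are positive and pairwise orthogonal, and that each $e_n$ annihilates all but finitely many of them. Then for every $\eps>0$ there are $z$ and $i$ such that $(a_\nu)_{\nu\in I(z,i)}$ has an $84\eps$-lift.
\end{prp}
\begin{proof}
For $S\subseteq I$ the sums $a_S$ and $u_S$ are contractions. Write $\psi(S)=\phi(a_S)$. Then $\psi$ is finitely additive, it vanishes on finite sets, and
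\[
\phi(u_T)\psi(S)=\psi(S)\phi(u_T)=\psi(S\cap T).
\]
Our three claims follow the scheme of \cite{Ve} and \cite[\S3]{Fa:AQ}: countably many Borel approximations, then one, then a continuous one.

\begin{claim}\label{claim:sigma}
There are $z$ and Borel maps $\Theta_m\colon\cP(I(z))\to\cM(B)_{\leq1}$, for $m\in\bbN$, such that comeagrely many $S$ satisfy $\norm{\pi(\Theta_m(S))-\psi(S)}\leq2\eps$ for some $m$.
\end{claim}
\begin{proof}
Put $v_z=\tilde u_{I(z)}$. Let $\cX$ be the set of pairs $p=(z,S)$ with $S\subseteq I(z)$. Give it the separable metrisable topology obtained by identifying $p$ with $(z,S,v_z,\tilde a_S)$. For $p=(z,S)$ and $p'=(z',S')$ let
\[
D(p,p')=v_z(\tilde a_{S'}-\tilde a_S)-\tilde a_S(v_{z'}-v_z).
\]
Put $\{p,p'\}$ in $K_0$ if $z\neq z'$, $S\cap I(z')=S'\cap I(z)$, and one of $D(p,p')$, $D(p',p)$ has norm $>\eps$. This is an open condition, since for $z\neq z'$ the set $I(z)\cap I(z')$ is finite and locally constant.

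Suppose that $\cH$ is uncountable and homogeneous. Let $T$ be the union of the second coordinates of its elements. For $p=(z,S)\in\cH$ we have $T\cap I(z)=S$, so $r_p=\tilde a_S-v_z\tilde a_T$ and $r_p'=\tilde a_S-\tilde a_Tv_z$ lie in $B$. Substituting, for $p,p'\in\cH$ we get
\[
D(p,p')=v_z(r'_{p'}-r'_p)-r_p(v_{z'}-v_z).
\]
By separability there are $p\in\cH$ and $p_n\in\cH\setminus\{p\}$ such that $v_{z_n}\to v_z$ strictly, while $r_{p_n}\to r_p$ and $r'_{p_n}\to r'_p$ in norm. Then $D(p,p_n)$ and $D(p_n,p)$ tend to $0$ in norm, a contradiction.

Hence $\cX=\bigcup_m\cX_m$ with each $\cX_m$ independent. Choose countable dense sets $\mathcal D_m\subseteq\cX_m$, and fix $z$ which is not a first coordinate in any $\mathcal D_m$. Let $R_m$ be the closure of $\{(S,\tilde a_S)\mid(z,S)\in\cX_m\}$ in $\cP(I(z))\times\cM(B)_{\leq1}$. For $p'=(z',S')\in\mathcal D_m$ consider the clopen set
\[
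O(p')=\{S\subseteq I(z)\mid S\cap I(z')=S'\cap I(z)\}.
\]
By independence and lower semicontinuity, $\norm{v_z(\tilde a_{S'}-b)-b(v_{z'}-v_z)}\leq\eps$ whenever $(S,b)\in R_m$ and $S\in O(p')$. So if also $(S,b')\in R_m$, then
\begin{equation}\label{eq:diam}
\norm{v_z(b-b')+(b-b')(v_{z'}-v_z)}\leq2\eps.
\end{equation}

Let $O_{m,j}$ be the union of the sets $O(p')$ over those $p'\in\mathcal D_m$ for which $v_{z'}$ is within $1/j$ of $v_z$ in a fixed strict metric. Since $S'\cap I(z)\in O(p')$ and $\mathcal D_m$ is dense in $\cX_m$, we have $\dom R_m\subseteq\overline{O_{m,j}}$. Suppose that $S$ avoids all the nowhere dense sets $\overline{O_{m,j}}\setminus O_{m,j}$, and that $(S,b),(S,b')\in R_m$. Then \eqref{eq:diam} holds with $v_{z'}$ arbitrarily close to $v_z$, and so $\norm{v_z(b-b')}\leq2\eps$.

By the Jankov--von Neumann theorem, $R_m$ has a Baire measurable selector $\theta_m$, which we set to $0$ off $\dom R_m$. Let $\Theta_m$ be a Borel map equal to $v_z\theta_m$ on a comeagre set. Every $S\subseteq I(z)$ has $(S,\tilde a_S)\in R_m$ for some $m$, and $\pi(v_z\tilde a_S)=\psi(S)$. The claim follows.
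\end{proof}

\begin{claim}\label{claim:borel}
There are $i$ and a Borel map $\Theta\colon\cP(I(z,i))\to\cM(B)_{\leq1}$ such that $\norm{\pi(\Theta(S))-\psi(S)}\leq6\eps$ for comeagrely many $S$.
\end{claim}
\begin{proof}
Suppose not. As $\psi$ ignores finite changes, no Borel map satisfies the estimate on a comeagre subset of a nonempty open subset of any $\cP(I(z,i))$.

Let $P_i=\prod_{j\geq i}\cP(I(z,j))$. We construct sets $S_i\subseteq I(z,i)$, nonempty clopen sets $O_i\subseteq P_i$, and dense subsets $H_i=\bigcap_kH_{i,k}$ of $O_i$ with each $H_{i,k}$ open. We start with $O_0=P_0$ and with $H_0$ inside the comeagre set of Claim~\ref{claim:sigma}. Writing
\[
\Xi_i(S,T)=\tilde u_{I(z,i)}\Theta_i(S_0\cup\dots\cup S_{i-1}\cup S\cup T),
\]
we require that
\begin{enumerate}[label=(\alph*)]
\item $\{S_i\}\times O_{i+1}\subseteq O_i$ and $\{S_i\}\times H_{i+1}\subseteq H_i$;
\item $\norm{\pi(\Xi_i(S_i,T))-\psi(S_i)}>2\eps$ for all $T\in H_{i+1}$;
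\item $\{(S_j,\dots,S_i)\}\times O_{i+1}\subseteq H_{j,k}$ for all $j,k\leq i$.
\end{enumerate}

At stage $i$, take a nonempty clopen rectangle $O'\times O''\subseteq O_i$. Suppose that for comeagrely many $S\in O'$, the inequality $\norm{\pi(\Xi_i(S,T))-\psi(S)}\leq2\eps$ holds for comeagrely many $T\in O''$. By the Kuratowski--Ulam theorem, the Borel set
\[
\{(S,T,T')\mid\norm{\pi(\Xi_i(S,T)-\Xi_i(S,T'))}\leq4\eps\}
\]
is comeagre in $O'\times O''\times O''$. Fix $T'$ for which its section is comeagre. Then $\norm{\pi(\Xi_i(S,T'))-\psi(S)}\leq6\eps$ for comeagrely many $S\in O'$, against our assumption.

So there is $S_i\in O'$ such that the section of $H_i$ at $S_i$ is comeagre in $O''$, and the Borel set of those $T\in O''$ which satisfy the inequality in (b) is nonmeagre. This gives $O_{i+1}$ and $H_{i+1}$ satisfying (a) and (b). Shrinking $O_{i+1}$ around a point of $H_{i+1}$ gives (c).

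By (a) and compactness, $(S_i)_{i\geq j}\in O_j$ for all $j$, and then $(S_i)_{i\geq j}\in H_j$ by (c). In particular $S=\bigcup_iS_i\in H_0$, so $\norm{\pi(\Theta_i(S))-\psi(S)}\leq2\eps$ for some $i$. Multiplying by $\phi(u_{I(z,i)})$ contradicts (b).
\end{proof}

Identify $I(z,i)$ with $\bbN$ and put $\delta=6\eps$.

\begin{claim}\label{claim:continuous}
$\bbN$ is the union of two sets $M$, each carrying a strictly continuous map $\Lambda\colon\cP(M)\to\cM(B)_{\leq2}$ with $\Lambda(\emptyset)=0$ and a strictly increasing function $l\colon M\to\bbN$, such that $\norm{\pi(\Lambda(S))-\psi(S)}\leq2\delta$ for all $S$, and
\begin{equation}\label{eq:tail}
\norm{(1-f_{l(n)})(\Lambda(S)-\Lambda(S'))}\leq3\delta\quad\text{whenever }S\triangle S'\subseteq[0,n].
\end{equation}
\end{claim}
\begin{proof}
Fix a dense $G_\delta$ set $H\subseteq\cP(\bbN)$, invariant under finite changes, on which $\Theta$ is continuous and satisfies the estimate of Claim~\ref{claim:borel}. Write $H$ as a decreasing intersection of open sets $H_k$. We choose $0=n_0<n_1<\cdots$, sets $s_k\subseteq[n_k,n_{k+1})$ and numbers $l_k$ so that every $S$ with $S\cap[n_k,n_{k+1})=s_k$ lies in $H_k$ and, if it lies in $H$, satisfies
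\begin{equation}\label{eq:stab}
\norm{(1-f_{l_k})(\Theta(S')-\Theta(S''))}\leq3\delta\quad\text{whenever }S'\setminus n_k=S''\setminus n_k=S\setminus n_k.
\end{equation}
Given $n_k$, the set of $S\in H$ satisfying \eqref{eq:stab} for a given value of $l_k$ is closed in $H$ and invariant under changes below $n_k$. These countably many sets cover $H$, so one of them has nonempty interior in $H$. This gives $l_k$ and a finite pattern, starting at $n_k$, which guarantees \eqref{eq:stab}. Extend the pattern once for each subset of $n_k$ to guarantee membership in $H_k$.

Let $M$ be the union of the intervals $[n_k,n_{k+1})$ with $k$ even, and let $s$ be the union of the $s_k$ with $k$ odd. Then $S\cup s\in H$ for all $S\subseteq M$, and $\Lambda(S)=\Theta(S\cup s)-\Theta(s)$ is as required. For \eqref{eq:tail}, take $l(n)\geq l_k$ for an odd $k$ with $n_k>n$. The other parity is treated in the same way.
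\end{proof}

It now suffices to find a $14\delta$-lift of $(a_n)_{n\in M}$ for each such $M$. Put $b_n=f_{l(n)}\Lambda(\{n\})$. This is a null sequence in $B$ because $\Lambda(\{n\})\to0$ strictly, and $\norm{\Lambda(\{n\})-b_n}\leq3\delta$ by \eqref{eq:tail}.

Given an infinite subset of $M$, shrink it to an infinite set $M'$ on which Lemma~\ref{lem:sparse}(i) holds for $(b_n)$. For $S\subseteq M'$ put $E_S=\Lambda(S)-b_S$. The map $S\mapsto E_S$ is strictly continuous on the compact set $\cP(M')$. Hence we can recursively choose $0=m_0<m_1<\cdots$ and $t_0<t_1<\cdots$ in $M'$ such that $m_{j+1}>l(t_j)$ and
\begin{align*}
\norm{f_{m_j}(E_S-E_{S'})}&\leq2^{-j}&&\text{whenever $S$ and $S'$ agree below $t_j$},\\
\norm{f_{m_j}E_SE_S^*(1-f_{m_{j+1}})}&\leq2^{-j}&&\text{for all $S$}.
\end{align*}
Let $w_j=f_{m_{j+1}}-f_{m_j}$, and let $L\subseteq\{t_j\mid j\in\bbN\}$. For $j\geq1$, the first line gives $\norm{w_j(E_L-E_{L\cap[0,t_j]})}\leq2^{-j}$. We have $w_jb_n=0$ for $n\leq t_{j-1}$, so \eqref{eq:tail} gives $\norm{w_j(E_{L\cap[0,t_j]}-E_{L\cap\{t_j\}})}\leq3\delta$. Finally $\norm{E_{L\cap\{t_j\}}}\leq3\delta$. Therefore
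\[
\norm{w_jE_L}\leq6\delta+2^{-j}.
\]
By the second line, $\norm{w_jE_LE_L^*w_k}\leq2^{1-k}$ for $k\geq j+2$. Let $w$ be the sum of the $w_j$ over the indices of one parity. Modulo $B$, the element $wE_LE_L^*w$ is then the orthogonal sum of the corresponding $w_jE_LE_L^*w_j$, so $\norm{\pi(wE_L)}\leq6\delta$. Adding the two parities gives $\norm{\pi(E_L)}\leq12\delta$, and thus $\norm{\psi(L)-\pi(b_L)}\leq14\delta$.
\end{proof}

\subsection{Uniformisation}
The next lemma is in the tradition of Todor\v{c}evi\'c's theorem on coherent families (\cite{To}). Its colouring is the one that Moore (\cite[\S5]{Mo}) introduced and that was refined in \cite{DFV} to derive $\OCA^\#$ from $\OCA$. Its second half is modelled on the uniformisation arguments of \cite{DFV} and \cite{Fa:Biba}.

Let $N$ be a countable set with a function $\lambda\colon N\to\bbN$. A subset of $N$ is \emph{unbounded} if $\lambda$ is unbounded on it. For partial functions $h,h'$ from $N$ to $B$, let
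\[
\rho(h,h')=\limsup_{\lambda(x)\to\infty}\norm{h(x)-h'(x)},
\]
where $x$ ranges over the common domain; the value is $0$ if that domain is bounded. Put $r_k=(k+1)2^k$. A family $\cG$ of partial functions is \emph{rich} if, whenever the sets $N_k\subseteq N$ are disjoint, $|N_k|=r_k$, and $\lambda$ is injective on $\bigcup_kN_k$, there is $h\in\cG$ whose domain meets all but finitely many $N_k$.

\begin{lemma}\label{lem:unif}
Assume $\OCA$. Let $\eps_j=2^{-j}$, and let $\cG_j$ be rich families such that $\rho(h,h')\leq\eps_j+\eps_{j'}$ for all $h\in\cG_j$ and $h'\in\cG_{j'}$. Then there is $\bar h\colon N\to B$ with $\rho(\bar h,h)\leq\eps_j$ for all $j$ and all $h\in\cG_j$.
\end{lemma}
\begin{proof}
We may assume that $N$ is unbounded. Fix $j$, and write $\cG=\cG_j$ and $\eta=3\eps_j$. We first find $\bar h_j\colon N\to B$ with $\rho(\bar h_j,h)\leq3\eta$ for all $h\in\cG$.

Fix a countable base for the norm topology of $B$. Topologise $\cG$ by declaring clopen the sets $\{h\mid x\in\dom h,\ h(x)\in U\}$, for $x\in N$ and $U$ basic. This topology is separable and metrisable. A \emph{certificate} is a finite set of triples $(x,U,U')$ with distinct values of $\lambda(x)$, where $U$ and $U'$ are basic sets at distance $>2\eta$. An ordered pair $(h,h')$ \emph{satisfies} it if $h(x)\in U$ and $h'(x)\in U'$ for each of its triples. Let $\mathcal C$ be the countable discrete set of certificates. Fix a bijection $k\colon2^{<\bbN}\to\bbN$ and put $R_s=r_0+\dots+r_{k(s)}$.

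Consider two points $(h,z,c)$ and $(h',z',c')$ of $\cG\times2^\bbN\times\mathcal C^\bbN$. Put their pair in $K_0$ if, in some order and for some $s$, we have $z\supseteq s^\frown0$, $z'\supseteq s^\frown1$, and $c(|s|)=c'(|s|)$ is a certificate of size $R_s$ satisfied by $(h,h')$. This colouring is open.

Suppose that there is an uncountable homogeneous set. If $s$ is a splitting node of its second coordinates, then all its points with $z\supseteq s$ have the same value $c_s=c(|s|)$. Recursively choose disjoint sets $N_k$ of size $r_k$, with $\lambda$ injective on their union, so that $N_{k(s)}$ consists of points occurring in $c_s$ whenever $s$ is a splitting node. This is possible by the choice of $R_s$. Let $h_*\in\cG$ be given by richness. There is $n$ such that uncountably many points $(h,z,c)$ of the homogeneous set satisfy $\norm{h(x)-h_*(x)}\leq\eta$ for all $x$ in the common domain with $\lambda(x)\geq n$. These points have infinitely many splitting nodes. So two of them, with first coordinates $h$ and $h'$, split at a node $s$ such that $N_{k(s)}\cap\dom h_*$ contains some $x$ with $\lambda(x)\geq n$. Then $\norm{h(x)-h'(x)}\leq2\eta$, contradicting that $c_s$ is satisfied.

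So the space is a union of independent sets $\cX_n$. For $s\in2^{<\bbN}$ and $u\in\mathcal C^{|s|}$, let $\cG_{n,s,u}$ be the set of $h$ such that $\{(z,c)\mid(h,z,c)\in\cX_n\}$ is dense in the basic open set $[s]\times[u]$. By the Baire category theorem these sets cover $\cG$. No pair $(h,h')$ from $\cG_{n,s,u}$ satisfies a certificate $c_*$ of size $R_s$. Otherwise, points of $\cX_n$ over $h$ and $h'$ extending $(s^\frown0,u^\frown c_*)$ and $(s^\frown1,u^\frown c_*)$ would form a pair in $K_0$.

Call $\cH\subseteq\cG$ \emph{small} if there are countably many unbounded sets $W_i\subseteq N$ such that the domain of each $h\in\cH$ has bounded intersection with some $W_i$. The small sets form a $\sigma$-ideal. The family $\cG$ is not small: apply richness to sets $N_k$ chosen so that each $W_i$ contains infinitely many of them. Hence some $\cG_{n,s,u}$ is not small. Removing its small relatively open subsets leaves a nonempty set $\cH$ with no nonempty small relatively open subset.

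Among the certificates satisfied by pairs from $\cH$, choose one of maximal size, possibly empty. The pairs from $\cH$ which satisfy it form a rectangle $\cH_0\times\cH_1$ with nonempty relatively open sides, so neither side is small. By maximality there is $n_0$ such that $\norm{h_0(x)-h_1(x)}\leq2\eta$ whenever $h_0\in\cH_0$, $h_1\in\cH_1$, both are defined at $x$, and $\lambda(x)\geq n_0$.

As $\cH_1$ is not small, the domains of its members cover $N$ up to a bounded set. Let $\bar h_j(x)=h_1(x)$ for some $h_1\in\cH_1$ defined at $x$, and $\bar h_j(x)=0$ if there is none. Suppose that $h\in\cG$ and that $W=\{x\in\dom h\mid\norm{h(x)-\bar h_j(x)}>3\eta\}$ is unbounded. Some $h_0\in\cH_0$ is defined on an unbounded subset of $W$. At the points of this subset with $\lambda(x)$ large, $h_0(x)$ is within $\eta$ of $h(x)$ and within $2\eta$ of $\bar h_j(x)$, which is impossible. Thus $\rho(\bar h_j,h)\leq9\eps_j$.

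It remains to diagonalise. By richness, every unbounded set has an unbounded subset inside the domain of a member of $\cG_j$. It follows that $\rho(\bar h_j,h')\leq10\eps_j+\eps_{j'}$ for $h'\in\cG_{j'}$, and then that $\rho(\bar h_j,\bar h_{j'})\leq10(\eps_j+\eps_{j'})$. Choose $m_0<m_1<\cdots$ so that $\norm{\bar h_j(x)-\bar h_{j'}(x)}\leq11(\eps_j+\eps_{j'})$ whenever $j'\leq j$ and $\lambda(x)\geq m_j$. Let $\bar h(x)=\bar h_j(x)$ when $m_j\leq\lambda(x)<m_{j+1}$, and $\bar h(x)=0$ when $\lambda(x)<m_0$. Then $\rho(\bar h,\bar h_j)\leq11\eps_j$. So each $h'\in\cG_{j'}$ satisfies $\rho(\bar h,h')\leq21\eps_j+\eps_{j'}$ for every $j$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We apply Lemma~\ref{lem:unif} twice.

First we show that every null sequence $(a_i)$ of contractions has a lift. After a perturbation tending to $0$ in norm, we can assume that $a_i$ has the form $(e_{q_i}-e_{p_i})a_i'(e_{q_i}-e_{p_i})$, where $1\leq p_i<q_i$ and $p_i\to\infty$. Then $u_i=e_{q_i+1}-e_{p_i-1}$ acts as a unit on $a_i$. Partition $\bbN$ into consecutive finite intervals $J_k$ such that $p_i-1\in J_k$ implies $q_i+1\in J_k\cup J_{k+1}$. Let $\lambda(i)$ be the $k$ with $p_i-1\in J_k$; this function is finite-to-one. It suffices to treat separately the two sets $N$ of indices on which $\lambda$ has constant parity. On such a set, $\lambda(i)\neq\lambda(i')$ implies $u_iu_{i'}=0$.

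Let $\cG_j$ consist of all $\eps_j$-lifts of infinite subsequences of $(a_i)_{i\in N}$, viewed as partial functions on $N$. These families are coherent in the sense of Lemma~\ref{lem:unif} by \eqref{eq:unique}. To see that they are rich, identify $N_k$ with $\{(t,i)\in I\mid|t|=k\}$, which has size $r_k$, and apply Proposition~\ref{prop:branch}. Let $\bar h$ be given by Lemma~\ref{lem:unif}. By richness and diagonalisation, every infinite subset of $N$ has an infinite subset $L$ which is almost contained in the domain of a member of $\cG_j$ for every $j$. On $L$, the sequence $(\bar h(i))$ is asymptotically within $\eps_j$ of an $\eps_j$-lift for every $j$. It is therefore null on $L$, and a lift there. Hence $(\bar h(i))_{i\in N}$ is a lift.

Now let $N$ be a countable norm-dense set of nonzero contractions of $A$, and let $\lambda(a)=\lfloor1/|a|\rfloor$. An infinite subset of $N$ on which $\lambda$ is finite-to-one can be viewed as a null sequence. For all $j$, let $\cG_j$ be the family of all lifts of such subsets. This family is rich by what we just proved, and coherent by \eqref{eq:unique}. Lemma~\ref{lem:unif} gives $\bar h\colon N\to B$ such that $(\bar h(a_i))$ is a lift of every null sequence $(a_i)$ in $N$.

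Put $g(0)=0$. For $a\neq0$ let $\sigma=\max(1,\norm a)$, let $a'$ be the first element in a fixed enumeration of $N$ with $\norm{a/\sigma-a'}<|a|$, and put $g(a)=\sigma\bar h(a')$. This map is Borel. If $(a_i)$ is null with nonzero terms and $\sigma_i\to\sigma$, then $\norm{a_i-\sigma a_i'}\to0$ and $\norm{g(a_i)-\sigma\bar h(a_i')}\to0$, so $(g(a_i))$ is a lift of $(a_i)$. The general case follows by passing to subsequences.
\end{proof}

Fix $g$ as in Theorem~\ref{thm:lift}. Let $(a_i)$ and $(a_i')$ be null, and let $m\in\cM(A)$. By Lemma~\ref{lem:sparse}, sums, products and adjoints of lifts are lifts, and $(\tilde mg(a_i))$ is a lift of $(ma_i)$. So \eqref{eq:unique} gives $\limsup\norm{g(a_i)}\leq\limsup\norm{a_i}$, and each of the sequences
\begin{equation}\label{eq:asymp}
\begin{gathered}
g(a_i+a_i')-g(a_i)-g(a_i'),\qquad g(a_ia_i')-g(a_i)g(a_i'),\\
g(a_i^*)-g(a_i)^*,\qquad g(ma_i)-\tilde mg(a_i)
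\end{gathered}
\end{equation}
tends to $0$ in norm. The same goes for $g(ta_i)-tg(a_i)$, where $t$ is a scalar.

\subsection{The proper map}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dimension} we only have to consider a continuous $F\colon X^*\to Y^*$. Take $A=C_0(Y)$ and $B=C_0(X)$, and let $\Phi$ be dual to $F$. For an open $O\subseteq Y$, let $C_1(O)$ be the set of contractions in $A$ whose support is a compact subset of $O$.

Put $\delta=1/100$. There is an open $W\subseteq Y$ with compact complement such that all $a,a'\in C_1(W)$ satisfy
\[
\norm{g(a)}\leq2,\quad\norm{g(a+a')-g(a)-g(a')}\leq\delta,\quad\norm{g(aa')-g(a)g(a')}\leq\delta.
\]
Otherwise, counterexamples with supports tending to infinity would form null sequences contradicting \eqref{eq:asymp} or the norm estimate before it. So each map $a\mapsto g(a)(x)$ is an approximate character. The following claim is a simple form of the stability of such maps (compare \cite{Se}).

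\begin{claim}\label{claim:points}
There are $D\subseteq X$ and $\gamma\colon D\to W$ such that, for $x\in X$ and $a\in C_1(W)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $x\notin D$ or $\gamma(x)\notin\supp a$, then $|g(a)(x)|\leq2\delta$;
\item if $x\in D$ and $a=1$ near $\gamma(x)$, then $|g(a)(x)|\geq1/2$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $x$, and for open $O\subseteq W$ let $\mu(O)=\sup\{|g(a)(x)|\mid a\in C_1(O)\}$. Each element of $C_1(O)$ is a product of two such elements, so $\mu(O)\leq\mu(O)^2+\delta$. Hence either $\mu(O)\leq2\delta$, and we call $O$ negligible, or $\mu(O)\geq1-2\delta$.

A partition of unity gives $\mu(O\cup O')\leq\mu(O)+\mu(O')+\delta$. By the dichotomy, finite unions of negligible sets are negligible. Since supports are compact, so are arbitrary unions. If $O$ and $O'$ are disjoint then $\mu(O)\mu(O')\leq\delta$, so one of them is negligible. Thus at most one point of $W$ has no negligible neighbourhood. If there is such a point, put $x$ in $D$ and call the point $\gamma(x)$. This gives (i).

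For (ii), choose $a'\in C_1(W)$ with $aa'=a'$ and $|g(a')(x)|\geq1/2$. Then $|g(a)(x)-1|\leq2\delta$.
\end{proof}

\begin{claim}\label{claim:proper}
$D$ is open, and $\gamma\colon D\to W$ is continuous and proper. If $C\subseteq X$ is compact, then $\gamma[C\cap D]$ is relatively compact in $Y$.
\end{claim}
\begin{proof}
Let $O\subseteq W$ be an open neighbourhood of $\gamma(x)$, and choose $a\in C_1(O)$ equal to $1$ near $\gamma(x)$. By Claim~\ref{claim:points}, the set $\{|g(a)|>1/4\}$ is an open neighbourhood of $x$ which lies in $D$ and is mapped into $O$.

If $K\subseteq W$ is compact, choose $a\in C_1(W)$ equal to $1$ near $K$. Then $\gamma^{-1}[K]$ is a closed subset of the compact set $\{|g(a)|\geq1/2\}\subseteq D$.

Finally, suppose that $x_i\in C\cap D$ and $\gamma(x_i)\to\infty$ in $Y$. Choose a null sequence $a_i\in C_1(W)$ with $a_i=1$ near $\gamma(x_i)$. Then $|g(a_i)(x_i)|\geq1/2$, although $(g(a_i))$ is null and so tends to $0$ uniformly on $C$.
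\end{proof}

Let $Y'$ be a compact neighbourhood of $Y\setminus W$, and put $D'=\gamma^{-1}[Y\setminus\inte Y']$. By Claim~\ref{claim:proper}, $D'$ meets each compact set in a compact set, so it is closed. Its boundary lies in the compact set $\gamma^{-1}[\partial Y']$. Choose a relatively compact open $V\subseteq X$ containing this set, and put
\[
X_1=D'\setminus V\quad\text{and}\quad X_0=X\setminus(V\cup D').
\]
These sets form a clopen partition of $X\setminus V$, and $\gamma\colon X_1\to Y$ is proper. Let $U_i=X_i^*$. Let $G$ be the extension of $\gamma$ on $\beta X_1$ and a constant on $\beta X_0$.

\begin{claim}
$G$ and $F$ agree on $U_1$.
\end{claim}
\begin{proof}
We must show that for $m\in C_b(Y)$ the function $\tilde m-m\circ\gamma$ vanishes at infinity on $X_1$. Let $x_i\to\infty$ in $X_1$, so that $\gamma(x_i)\to\infty$. After passing to a subsequence and subtracting a constant from $m$, we can assume that $m(\gamma(x_i))\to0$. Choose a null sequence $a_i\in C_1(W)$ with $a_i=1$ near $\gamma(x_i)$ and $\norm{ma_i}\to0$. By \eqref{eq:asymp}, $\norm{\tilde mg(a_i)}\to0$. Since $|g(a_i)(x_i)|\geq1/2$, we get $\tilde m(x_i)\to0$.
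\end{proof}

\begin{claim}
$F[U_0]$ is nowhere dense.
\end{claim}
\begin{proof}
We may assume that $X_0$ is not compact. Let $O\subseteq Y^*$ be open and nonempty. Choose $y_i\to\infty$ in $Y\setminus Y'$, with all accumulation points in $O$. Choose a null sequence of positive $a_i\in C_1(Y\setminus Y')$ with $a_i(y_i)=1$. By Claim~\ref{claim:points}(i), $|g(a_i)|\leq2\delta$ on $X_0$. For sparse $L$ we have $\phi(a_L)=\pi(\sum_{i\in L}g(a_i))$. Lemma~\ref{lem:sparse}(ii), applied in $C_0(X_0)$, shows that $a_L\leq2\delta$ on $F[U_0]$. On the other hand, $a_L\geq1$ at the accumulation points of $\{y_i\mid i\in L\}$. So the closed set $F[U_0]$ does not contain $O$.
\end{proof}

The last two claims complete the proof.
\end{proof}

\begin{corollary}\label{cor:homeo}
Assume $\OCA$, and let $X$ and $Y$ be locally compact, noncompact and second countable. Every homeomorphism $F\colon X^*\to Y^*$ is induced by a homeomorphism between closed subsets of $X$ and $Y$ with relatively compact complements.
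\end{corollary}
\begin{proof}
In Theorem~\ref{thm:main} the set $F[U_0]$ is open, hence empty. So $F$ and $F^{-1}$ are induced by proper maps $\gamma$ and $\gamma'$, defined on closed sets with relatively compact complements. The map $\gamma'\gamma$ is the identity off a compact set. Otherwise there would be $x_i\to\infty$ such that $\{x_i\}_i$ and $\{\gamma'\gamma(x_i)\}_i$ are disjoint closed sets, and $F^{-1}F$ would move a point. The same holds for $\gamma\gamma'$. Now $\gamma$ restricts to a homeomorphism between the fixed point sets of $\gamma'\gamma$ and $\gamma\gamma'$.
\end{proof}

\section{The noncommutative principle}

We return to arbitrary separable nonunital $A$ and $B$. The following definitions are from \cite{VYnc}. A $^*$-homomorphism $\Psi\colon\cQ(A)\to\cQ(B)$ is \emph{Borel} if
\[
\{(m,b)\in\cM(A)_{\leq1}\times\cM(B)_{\leq1}\mid\Psi(\pi(m))=\pi(b)\}
\]
is strictly Borel. An ideal of $\cQ(A)$ is \emph{nonmeagre} if, for every good approximate identity $(e_n')$ and every partition of $\bbN$ into consecutive finite intervals $J_k$, it contains $\pi(\sum_{k\in L}(e'_{\max J_k}-e'_{\min J_k-1}))$ for some infinite $L$. We will not need the definition of `good', only that these differences form a null sequence of contractions.

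\begin{definition}\label{def:nc}
$\NCWEP$ is the statement that for all separable nonunital $A$ and $B$ and every $^*$-homomorphism $\Phi\colon\cQ(A)\to\cQ(B)$, there is a projection $p\in\cQ(B)$ commuting with the range of $\Phi$ such that $p\Phi$ is Borel and $(1-p)\Phi$ has nonmeagre kernel.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let $g$ be given by Theorem~\ref{thm:lift}, and define
\begin{align*}
\cN&=\{c\in\cM(B)\mid\norm{cg(a_i)}\to0\text{ for every null sequence }(a_i)\text{ in }A\},\\
\cL&=\{b\in\cM(B)\mid bc^*\in B\text{ for every }c\in\cN\}.
\end{align*}
Both are left ideals containing $B$. By \eqref{eq:asymp}, $\cN\tilde m\subseteq\cN$ for all $m\in\cM(A)$, and $1-\tilde1\in\cN$. We will obtain $p$ by showing that $1\in\cL+\cN$.

First, the relation
\[
R=\{(m,b)\in\cM(A)_{\leq1}\times\cM(B)_{\leq1}\mid b-\tilde m\in\cN\}
\]
is Borel. Indeed, by \eqref{eq:asymp}, $(m,b)\in R$ if and only if $\norm{bg(a)-g(ma)}\to0$ as $|a|\to0$, with $a$ ranging over a fixed countable norm-dense set of contractions. For each $a$ this norm is a Borel function of $(m,b)$.

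Next, let $\cL_0$ be the set of $b\in\cM(B)_{\leq1}$ with the following property. For every $\eps>0$ there is $l$ such that for every $j>l$ some $a\in A$ satisfies
\[
\norm a\leq2,\qquad|a|<\eps,\qquad\norm{(f_j-f_l)(b-g(a))}<\eps.
\]
The existence of such an $a$ is an open condition on $b$, so $\cL_0$ is Borel.

\begin{claim}\label{claim:L}
$\cL_0\subseteq\cL$. If $(a_i)$ is a null sequence of contractions, then for sparse $L$ every contraction $b$ with $\pi(b)=\phi(a_L)$ belongs to $\cL_0$.
\end{claim}
\begin{proof}
Let $b\in\cL_0$ and $c\in\cN$. By \eqref{eq:asymp}, the number
\[
\omega(\eps)=\sup\{\norm{g(a)c^*}\mid\norm a\leq2,\ |a|<\eps\}
\]
tends to $0$ with $\eps$. For $l$ as in the definition of $\cL_0$ and all $j>l$, we have $\norm{(f_j-f_l)bc^*}\leq\eps\norm c+\omega(\eps)$. Letting $j\to\infty$ and then $\eps\to0$ shows that $bc^*\in B$.

For the second assertion put $b_i=g(a_i)$. For sparse $L$, Lemma~\ref{lem:sparse}(i) holds for both $(a_i)$ and $(b_i)$, and $\phi(a_S)=\pi(b_S)$ for all $S\subseteq L$. If $s_0,s_1,\dots$ are disjoint finite subsets of such an $L$, then $(a_{s_n})$ is null and $(b_{s_n})$ is a lift of it. By \eqref{eq:unique}, $\norm{g(a_{s_n})-b_{s_n}}\to0$. So, given $\eps$, there is a cofinite $L'\subseteq L$ such that all finite $s\subseteq L'$ satisfy $|a_s|<\eps$ and $\norm{g(a_s)-b_s}<\eps/3$. Choose $l$ with $\norm{(1-f_l)(b-b_{L'})}<\eps/3$. Given $j>l$, the element $a=a_s$ is as required when $s$ is a long enough initial segment of $L'$.
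\end{proof}

\begin{claim}
$1\in\cL+\cN$.
\end{claim}
\begin{proof}
For $T\subseteq\bbN$ put $d_T=\sum_{n\in T}(e_{n+1}-e_n)$. Let $\cJ$ be the family of all $T$ for which there is $(m,b)\in R$ with $b\in\cL_0$ and $\pi(d_Tm)=\pi(d_T)$. This family is analytic and invariant under finite changes. It is closed under subsets, because $T'\subseteq T$ implies $0\leq d_{T'}\leq d_T$.

Let $s_k$ be disjoint nonempty finite subsets of $\bbN\setminus\{0\}$. The elements $a_k=e_{\max s_k+2}-e_{\min s_k-1}$ form a null sequence, and $d_{s_k}a_k=d_{s_k}$. For sparse $L$ the $a_k$ with $k\in L$ are orthogonal, and by Claim~\ref{claim:L} the pair $(a_L,\tilde a_L)$ witnesses that $\bigcup_{k\in L}s_k\in\cJ$. By the Jalali-Naini--Talagrand theorem (\cite[Theorem 3.10.1]{Fa:AQ}), a family closed under subsets which contains an infinite union from each sequence of disjoint finite sets is nonmeagre. By the topological zero-one law, $\cJ$ is comeagre. Hence it contains some $T$ together with $\bbN\setminus T$.

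If $(m,b)$ witnesses that $T\in\cJ$, then $\tilde m=b+(\tilde m-b)\in\cL+\cN$. Since $\tilde d_T-\tilde d_T\tilde m\in B$, it follows that $\tilde d_T\in\cL+\cN$. Likewise $\tilde d_{\bbN\setminus T}\in\cL+\cN$. Adding these gives $\tilde1\in\cL+\cN$, and we know that $1-\tilde1\in\cN$.
\end{proof}

Write $1=b_0+c_0$ with $b_0\in\cL$ and $c_0\in\cN$, and put $p=\pi(b_0)$. Then $p(1-p)^*=0$, so $p=pp^*$ is a projection. Moreover,
\[
c\in\cN\quad\text{if and only if}\quad\pi(c)p=0.
\]
The forward direction holds because $b_0\in\cL$, and the converse because $\pi(c)p=0$ gives $c-cc_0\in B$. Since $c_0\tilde m\in\cN$, we have $(1-p)\phi(m)p=0$ for every $m$. Applying this to $m^*$ as well shows that $p$ commutes with the range of $\Phi$.

For contractions $m$ and $b$, we have $\pi(b)=p\phi(m)$ exactly when $\pi(b)(1-p)=0$ and $(\pi(b)-\phi(m))p=0$. This says that $bc_0\in B$ and $(m,b)\in R$, so $p\Phi$ is Borel. Finally, by Claim~\ref{claim:L}, every null sequence $(a_i)$ of contractions satisfies
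\begin{equation}\label{eq:kernel}
(1-p)\phi(a_L)=0\quad\text{for sparse }L.
\end{equation}
In particular the kernel of $(1-p)\Phi$ is nonmeagre.
\end{proof}

\begin{corollary}\label{cor:iso}
Assume $\OCA$. Every isomorphism between coronas of separable nonunital \cstar-algebras is Borel.
\end{corollary}
\begin{proof}
Let $p$ be as above, and suppose that $p\neq1$. Choose $q\in\cM(A)$ with $\phi(q)=1-p$. Then $\norm{\pi(q)}=1$, so there are $n_i>i$ such that $a_i=e_{n_i}-e_i$ satisfies $\norm{qa_i}\geq1/2$. By Lemma~\ref{lem:sparse}(ii), $\pi(qa_L)\neq0$ for sparse $L$. As $\Phi$ is injective, this contradicts \eqref{eq:kernel}.
\end{proof}

\section{Spaces which are not second countable}

This section takes place in $\ZFC$. Like Dow's construction in \cite{Dow}, our examples exploit the combinatorics of $\omega_1$. Fix injections $c_\alpha\colon\alpha\to\bbN$, for $\alpha<\omega_1$, such that $c_{\alpha'}\restriction\alpha$ and $c_\alpha$ differ at finitely many points whenever $\alpha<\alpha'$. These come from the usual construction of an Aronszajn tree (\cite[\S II.5]{Ku}). Let $\Omega=\omega_1\cup\{\infty\}$ be the one-point compactification of the discrete space $\omega_1$.

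\begin{proof}[Proof of Theorem~\ref{thm:examples}]
\emph{The failure of $\WEP(\bbN,Y)$.} Let $Y=\bbN\times\Omega$. Define $\gamma_\alpha\colon\bbN\to Y$ by $\gamma_\alpha(n)=(n,\xi)$ if $c_\alpha(\xi)=n$, and $\gamma_\alpha(n)=(n,\infty)$ if $n$ is not in the range $R_\alpha$ of $c_\alpha$. For $f\in C_b(Y)$ there is $\alpha$ such that $f(n,\xi)=f(n,\infty)$ for all $n$ and all $\xi\geq\alpha$. Then $f\circ\gamma_{\alpha'}$ and $f\circ\gamma_\alpha$ differ at finitely many points for every $\alpha'>\alpha$. The eventual value of $\pi(f\circ\gamma_\alpha)$ therefore defines a unital $^*$-homomorphism $C(Y^*)\to C(\bbN^*)$. Let $F\colon\bbN^*\to Y^*$ be its dual.

For $\alpha'>\alpha$, the maps $\gamma_{\alpha'}$ and $\gamma_\alpha$ agree at all but finitely many points of $R_\alpha$. The set $D_\alpha=\gamma_\alpha[R_\alpha]$ is clopen and discrete in $Y$, and $F$ maps $R_\alpha^*$ homeomorphically onto the clopen set $D_\alpha^*$. Suppose that $U_0,U_1,V,G$ witness the principle for $F$. Then $U_0$ misses every $R_\alpha^*$, so the range of $G$ contains every $D_\alpha^*$. For limit $\alpha$, the sets
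\[
D_{\alpha+\omega}\cap(\bbN\times[\alpha,\alpha+\omega))
\]
are infinite, clopen and pairwise disjoint. Their closures are uncountably many disjoint open subsets of $\beta Y$, each meeting the range of $G$. This is impossible, as that range is separable.

\smallskip
\emph{The failure of $\WEP(X,\bbN)$.} We use the known fact (see \cite{BSV}) that there are $q\in\bbN^*$ and $q_\xi\in\bbN^*\setminus\{q\}$, for $\xi<\omega_1$, such that each $f\in C(\bbN^*)$ satisfies $f(q_\xi)=f(q)$ for all but countably many $\xi$. Here is a proof. The regular open algebra of $2^{\omega_1}$ is complete and $\sigma$-centred. It is therefore a retract of $\cP(\bbN)$, and its Stone space embeds in $\bbN^*$. Let $q$ be any point of this space, and let $q_\xi$ be its image under the flip of coordinate $\xi$. These points work because every regular open set depends on countably many coordinates.

Let $K$ be obtained from the disjoint union of $\bbN^*$ and $\Omega$ by identifying $q$ with $\infty$, and put $X=\bbN\times K$. Define continuous maps $\gamma_\alpha\colon X\to\bbN^*$ by $\gamma_\alpha(n,y)=y$ for $y\in\bbN^*$, and
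\[
\gamma_\alpha(n,\xi)=\begin{cases}q_\xi&\text{if $\xi<\alpha$ and $c_\alpha(\xi)=n$,}\\q&\text{otherwise.}\end{cases}
\]
For $f\in C(\bbN^*)$, the class $\pi(f\circ\gamma_\alpha)$ is again eventually constant. This defines a unital $^*$-homomorphism with dual $F\colon X^*\to\bbN^*$. Suppose that $U_0,U_1,V,G$ witness the principle for $F$, and write $U_0=Z^*$ with $Z\subseteq X$ clopen.

Assume that $(n,q)\in Z$ for infinitely many $n$. For each such $n$, the set $Z$ contains $\{n\}\times O_n$ for some neighbourhood $O_n$ of $q$ in $\bbN^*$. Then $F[U_0]\supseteq\bigcap_nO_n$. A nonempty $G_\delta$ subset of $\bbN^*$ has nonempty interior, so this is a contradiction.

Hence there are $n_0$ and $\alpha$ such that $(n,q)$ and $(n,\xi)$ lie outside $Z\cup V$ for all $n\geq n_0$ and $\xi\geq\alpha$. Since $\beta\bbN$ has no nontrivial convergent sequences, for each $n\geq n_0$ we have $G(n,\xi)=G(n,q)$ for all but finitely many $\xi\geq\alpha$. Increasing $\alpha$, we can assume that this holds for all $\xi\geq\alpha$.

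The sequence $(q_{\alpha+i})_{i\in\bbN}$ does not converge to $q$. So there are $f\in C(\bbN^*)$ and distinct $\xi_i\in[\alpha,\alpha+\omega)$ with $f(q)=0$ and $f(q_{\xi_i})=1$. Take $\alpha'\geq\alpha+\omega$ such that $\pi(f\circ\gamma_{\alpha'})=f\circ F$, and put $n_i=c_{\alpha'}(\xi_i)$. Let $x$ and $x'$ be the limits of $(n_i,\xi_i)$ and $(n_i,q)$ along one nonprincipal ultrafilter. Both lie in $U_1$, and $G(x)=G(x')$. Yet $f(F(x))=1$ and $f(F(x'))=0$. This contradiction completes the proof.
\end{proof}

\end{document}
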